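\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{bm}
\usepackage{cite}
\usepackage{hyperref}

\begin{document}

\begin{center}
\vspace*{15mm}
{\Large \bf Study of the top quark chromoelectric dipole moment in $t\bar{t}$ production
associated with two forward jets at the LHC}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\begin{abstract}
In this paper, we show that the top quark chromoelectric dipole moment $d^g_A$ can be measured at first order at the Large Hadron Collider (LHC) without analyzing the top quark spins. Two forward jets produced with the top pair fix the linear polarizations of the colliding gluons, and their azimuthal distribution acquires a term proportional to $d^g_A\sin2\Delta\phi$. We derive this term in closed form, at leading order and in the collinear limit. For fully polarized gluons, its relative amplitude is $16|d^g_A|$ at threshold and exceeds $3.5|d^g_A|$ at every invariant mass. The chromomagnetic moment does not produce such a term. With 3 ab$^{-1}$ at 14 TeV, a statistical, parton-level estimate in the lepton+jets channel gives $|d^g_A|\leq2.6\times10^{-4}$ at $95\%$ confidence level. This is 19 times below the projection from $t\bar tWW$ and $t\bar tZZ$ production. It is 2.3 times below the best detector-level LHC projection known to us, which uses optimal spin tomography of dilepton events. The jet and spin measurements use different events and can be combined.
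\end{abstract}

\vspace*{3mm}

PACS Numbers: 14.65.Ha, 11.30.Er, 13.88.+e

{\bf Keywords}: Top quark, Dipole moments, CP violation, LHC.

\newpage

\section{Introduction}\label{intro}

Particles too heavy to be produced at the LHC can still modify the interactions of the known ones. Their leading effects are described by adding gauge invariant operators of dimension six to the Standard Model (SM) \cite{eft},
\begin{eqnarray}
\mathcal{L}_{eff}=\mathcal{L}_{\rm SM}+\sum_i\frac{c_i\,\mathcal{O}^{(6)}_i}{\Lambda^2},
\end{eqnarray}
with $\Lambda$ the scale of the new physics. The top quark is a natural place to look for these operators because of its large Yukawa coupling. Its chromoelectric dipole moment $d^g_A$ is of special interest, since it violates CP and is negligible in the SM.

Etesami, Khatibi and Mohammadi Najafabadi \cite{source} proposed to constrain the top quark dipole moments with the $t\bar tWW$ and $t\bar tZZ$ rates. They projected $|d^g_A|\leq0.005$ for 3 ab$^{-1}$, and left for future work the separation of the CP-even and CP-odd couplings. A rate is quadratic in $d^g_A$, so such a limit improves only as the fourth root of the luminosity. Most observables linear in $d^g_A$ are built from the spin correlation of the top pair \cite{aas,baumgart,bhs,hayreter,recent,psy}. The spins must be inferred from the decay products, and sensitivity is lost in the branching fractions and in the reconstruction of the top quark rest frames.

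In this paper, we use the polarization of the initial gluons instead. The method joins two earlier ideas. Choi and Hagiwara showed that linearly polarized beams at a photon collider would probe the top quark electric dipole moment without a decay analysis \cite{choi}; polarized proton beams were considered for $d^g_A$ in Ref.~\cite{ckl}. Separately, it is known from Higgs physics that the azimuths of two forward jets carry information on the polarizations of the fusing bosons, and that their signed difference tests CP \cite{higgs}. Hagiwara and Mukhopadhyay calculated this jet correlation for $t\bar tjj$ production in the SM \cite{hm}, and Hagiwara and Nakamura found that it survives parton showering \cite{hn}. We add the chromo-dipole terms of the correlation, an estimator whose variance is bounded for any parton densities, and the resulting LHC reach. To our knowledge these have not been given before. The work is analytic, and no event simulation is used.

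The paper is arranged as follows. Section \ref{effL} defines the couplings and collects the existing bounds. In Section \ref{sns} we derive the azimuthal distribution and estimate the constraints. Section \ref{ang} discusses the dependence on the invariant mass and the separation of the two dipole moments. Section \ref{summary} contains the conclusions.

\section{Top quark effective couplings}\label{effL}

\subsection{$gt\bar t$ vertex}

After electroweak symmetry breaking, the operator $(\bar q_{L3}\lambda^a\sigma^{\mu\nu}t_R)\tilde\phi\,G^a_{\mu\nu}$ and the QCD coupling give
\begin{eqnarray}\label{lag}
\mathcal{L}_{gt\bar t}=-g_s\,\bar t\gamma^\mu G_\mu t-\frac{g_s}{m_t}\,\bar t\sigma^{\mu\nu}(d^g_V+id^g_A\gamma_5)G_{\mu\nu}t .
\end{eqnarray}
Here $G_\mu=G^a_\mu T^a$, $G_{\mu\nu}=\partial_\mu G_\nu-\partial_\nu G_\mu+ig_s[G_\mu,G_\nu]$, $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$ and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$. The real parameters $d^g_V$ and $d^g_A$ are the chromomagnetic and chromoelectric moments, normalized as in Refs.~\cite{source,afm}. For an incoming gluon with $q\cdot\varepsilon=0$, the vertex is $-ig_sT^aV(\varepsilon,q)$ with
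\begin{eqnarray}\label{vertex}
V(\varepsilon,q)=\slashed\varepsilon+Z\,\slashed q\slashed\varepsilon,\qquad Z=\frac{2}{m_t}(d^g_V+id^g_A\gamma_5).
\end{eqnarray}
The commutator in $G_{\mu\nu}$ produces a $ggt\bar t$ vertex as well. We work to first order in $d^g_{V,A}$ and set all other anomalous couplings to zero.

\subsection{Present bounds and prospects}

The CMS measurement of dilepton spin correlations corresponds to $|d^g_A|\lesssim0.01$ \cite{cms}. Highly boosted top pairs at a 100 TeV collider are expected to reach $|d^g_A|\leq0.0026$ \cite{afm}.

The strongest detector-level LHC projection we know of is due to Perelstein, Shaik and Youn \cite{psy}. They apply the optimal observable of the $t\bar t$ spin density matrix to dilepton events, with a fast detector simulation and statistical errors only. Their coupling is $d_g=\sqrt2\,d^g_A/m_t$, and their reach at the high-luminosity LHC is $1/d_g=200$ TeV at $95\%$ confidence level (CL). With $m_t=172.5$ GeV, this reads
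\begin{eqnarray}\label{psybound}
|d^g_A|\leq6.1\times10^{-4}.
\end{eqnarray}

Indirect bounds follow from the neutron electric dipole moment if other contributions to it do not cancel that of the top quark. Ref.~\cite{kpw} gives $|d^g_A|\leq0.95\times10^{-3}$. A recent analysis constrains the Wilson coefficient at the level of $10^{-3}$ TeV$^{-2}$ \cite{kala}, which corresponds to a few times $10^{-5}$ in $d^g_A$.

\section{LHC constraints from $t\bar tjj$}\label{sns}

We first calculate $gg\to t\bar t$ for linearly polarized gluons, summed over the top quark spins. We then attach the two jets and derive the limits.

\subsection{Top pair production from linearly polarized gluons}\label{parton}

In the partonic center-of-mass frame, the gluon momenta are $q_{1,2}=E(1,0,0,\pm1)$. The top quark has momentum $p=E(1,\beta\bm n)$ with $\bm n=(\sin\theta,0,\cos\theta)$. We write
\begin{eqnarray}
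\hat s=4E^2,\qquad\rho=1-\beta^2=\frac{4m_t^2}{\hat s},\qquad y=\beta\cos\theta,\qquad\bm e_\pm=\frac{(1,\pm i,0)}{\sqrt2}.
\end{eqnarray}
Gluons with helicities $\lambda_1,\lambda_2=\pm1$ have $\varepsilon_1=(0,\bm e_{\lambda_1})$ and $\varepsilon_2=(0,\bm e_{-\lambda_2})$.

The amplitude is $\mathcal M=g_s^2(T^aT^bA_{12}+T^bT^aA_{21})$. The top exchange, contact and $s$-channel diagrams give
\begin{eqnarray}
A_{12}=\bar u\left[\frac{V(\varepsilon_1,q_1)(\slashed p-\slashed q_1+m_t)V(\varepsilon_2,q_2)}{2E^2(1-y)}+\frac Z2[\slashed\varepsilon_1,\slashed\varepsilon_2]-V(j,Q)\right]v,
\end{eqnarray}
where $Q=q_1+q_2$ and $j=(\varepsilon_1\cdot\varepsilon_2)(q_1-q_2)/\hat s$. Define $f_i=\slashed q_i\slashed\varepsilon_i$ and $a=2\varepsilon_i\cdot p=-\sqrt2E\beta\sin\theta$. The Dirac equation reduces the amplitude to $A_{12}=\bar u(\Gamma_0+Z\Gamma_1)v$, with
\begin{eqnarray}\label{gammas}
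\Gamma_0&=&\frac{(a+f_1)\slashed\varepsilon_2}{2E^2(1-y)}-\slashed j,\nonumber\\
\Gamma_1&=&\frac{a(f_1+f_2)+2f_1f_2}{2E^2(1-y)}+\frac12[\slashed\varepsilon_1,\slashed\varepsilon_2]-\slashed Q\slashed j .
\end{eqnarray}
Let $\bm\Sigma$ be the spin matrices, so that $\gamma^0\gamma^k=\gamma_5\Sigma^k$ and $\gamma^k\gamma^l=-\delta^{kl}-i\epsilon^{klm}\Sigma^m$. Then
\begin{eqnarray}
f_1=-E(\gamma_5+\lambda_1)\,\bm\Sigma\cdot\bm e_{\lambda_1},\qquad f_2=-E(\gamma_5+\lambda_2)\,\bm\Sigma\cdot\bm e_{-\lambda_2}.
\end{eqnarray}

With $\sigma_n=\bm\sigma\cdot\bm n$, the spinors in the Dirac representation are
\begin{eqnarray}
u=\begin{pmatrix}\sqrt{E+m_t}\;\xi\\ \sqrt{E-m_t}\;\sigma_n\xi\end{pmatrix},\qquad
v=\begin{pmatrix}-\sqrt{E-m_t}\;\sigma_n\eta\\ \sqrt{E+m_t}\;\eta\end{pmatrix}.
\end{eqnarray}
Each bilinear is a $2\times2$ matrix between $\xi^\dagger$ and $\eta$. For any vector $\bm w=w_n\bm n+\bm w_\perp$, the values of $\bar u\Gamma v/2E$ are
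\begin{align}\label{bil}
1&\to-\beta\sigma_n, & \bm\gamma\cdot\bm w&\to\bm\sigma\cdot\bm w_\perp+\sqrt\rho\,w_n\sigma_n,\nonumber\\
\gamma_5&\to1, & \bm\gamma\cdot\bm w\,\gamma_5&\to i\beta\,\bm\sigma\cdot(\bm n\times\bm w),\nonumber\\
\gamma^0&\to0, & \bm\Sigma\cdot\bm w&\to-\beta w_n,\nonumber\\
\gamma^0\gamma_5&\to\sqrt\rho, & \gamma_5\,\bm\Sigma\cdot\bm w&\to\sqrt\rho\,\bm\sigma\cdot\bm w_\perp+w_n\sigma_n .
\end{align}

For equal helicities $\lambda_1=\lambda_2=\lambda$, we have $\slashed j=\gamma^3/2E$, and the other terms in Eq.~\ref{gammas} are
\begin{eqnarray}
(a+f_1)\slashed\varepsilon_2&=&E\left[\beta\sin\theta\,(\gamma^1-i\lambda\gamma^2)+\lambda\gamma^0\gamma_5-\gamma^0+\gamma^3-\lambda\gamma^3\gamma_5\right],\nonumber\\
a(f_1+f_2)+2f_1f_2&=&2E^2(\gamma_5+\lambda)(\beta\sin\theta\,\Sigma^1+2\lambda+2\Sigma^3),\nonumber\\
\tfrac12[\slashed\varepsilon_1,\slashed\varepsilon_2]-\slashed Q\slashed j&=&-(\gamma_5+\lambda)\Sigma^3 .
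\end{eqnarray}
Hence $(1-y)\Gamma_1=(\gamma_5+\lambda)(2\lambda+\beta\,\bm\Sigma\cdot\bm n+\Sigma^3)$, and Eq.~\ref{bil} gives
\begin{eqnarray}\label{like}
(1-y)A_{12}^{\lambda\lambda}=\sqrt\rho\,(\lambda+\beta\sigma_n)+\frac{4(d^g_V+i\lambda d^g_A)}{\sqrt\rho}\,(X_\lambda+Y_\lambda),
\end{eqnarray}
where, with $\hat{\bm z}$ the direction of the first gluon,
\begin{eqnarray}
X_\lambda=\lambda(2-\beta^2)-\beta\sigma_n,\qquad Y_\lambda=-\lambda y+\cos\theta\,\sigma_n+\sqrt\rho\,\bm\sigma\cdot\hat{\bm z}_\perp .
\end{eqnarray}

For opposite helicities, both gluons have the polarization $\bm e=\bm e_\lambda$, with $\bm e\cdot\bm e=0$ and $e_n=\sin\theta/\sqrt2$. Only the terms proportional to $a$ survive in Eq.~\ref{gammas}. Since $f_1+f_2=-2E\gamma_5\bm\Sigma\cdot\bm e$, we find
\begin{eqnarray}\label{unlike}
(1-y)A_{12}^{\lambda,-\lambda}&=&\sqrt2\,\beta\sin\theta\,\Big\{\bm\sigma\cdot\bm e_\perp+\sqrt\rho\,e_n\sigma_n\nonumber\\
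&&+\frac{4}{\sqrt\rho}\left[d^g_V(\sqrt\rho\,\bm\sigma\cdot\bm e_\perp+e_n\sigma_n)-id^g_A\beta e_n\right]\Big\}.
\end{eqnarray}
Exchanging the gluons reverses $\hat{\bm z}$. Therefore $(1+y)A_{21}$ is given by the right-hand sides of Eqs.~\ref{like} and \ref{unlike} with $Y_\lambda\to-Y_\lambda$.

We now sum over colors. Let $c_\pm=T^aT^b/(1-y)\pm T^bT^a/(1+y)$. In $\mathcal M$, the term $Y_\lambda$ multiplies $c_-$ and all other terms multiply $c_+$. From ${\rm Tr}(T^aT^bT^bT^a)=16/3$ and ${\rm Tr}(T^aT^bT^aT^b)=-2/3$,
\begin{eqnarray}
\sum_{a,b}{\rm Tr}\,c_+^\dagger c_+=\frac43\,\frac{7+9y^2}{(1-y^2)^2},\qquad\sum_{a,b}{\rm Tr}\,c_+^\dagger c_-=\frac43\,\frac{16y}{(1-y^2)^2}.
\end{eqnarray}
The SM amplitude is proportional to $c_+$. At first order we may thus take $\mathcal M=g_s^2c_+\psi_{\lambda_1\lambda_2}$, where $\psi$ is the right-hand side of Eq.~\ref{like} or \ref{unlike} with $Y_\lambda$ replaced by $\omega Y_\lambda$, and $\omega=16y/(7+9y^2)$.

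The sum over the quark spins is twice the product $(\psi,\psi')=\frac12{\rm Tr}\,\psi^\dagger\psi'$. Using
\begin{eqnarray}
(\lambda'+\beta\sigma_n,\;X_\lambda+\omega Y_\lambda)=\lambda\lambda'(2-\beta^2-\omega y)-\beta^2+\omega y,
\end{eqnarray}
we obtain
\begin{eqnarray}\label{products}
(\psi_{\lambda\lambda},\psi_{\lambda\lambda})&=&1-\beta^4+16\rho\,d^g_V,\nonumber\\
(\psi_{\lambda,-\lambda},\psi_{\lambda,-\lambda})&=&\beta^2\sin^2\theta\,(2-\beta^2\sin^2\theta+16\,d^g_V),\nonumber\\
(\psi_{--},\psi_{++})&=&-\rho^2-16\,(d^g_V+id^g_A)(1-\omega y).
\end{eqnarray}
The chromoelectric moment appears only in the interference of the $++$ and $--$ gluon states. In that term, $1-\omega y=7(1-y^2)/(7+9y^2)$.

For gluons linearly polarized at azimuths $\phi_1$ and $\phi_2$, the amplitude is
\begin{eqnarray}
\frac12\sum_{\lambda_1,\lambda_2}e^{-i\lambda_1\phi_1+i\lambda_2\phi_2}\,\mathcal M_{\lambda_1\lambda_2}.
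\end{eqnarray}
Averaging over the top quark azimuth is the same as averaging over a common shift of $\phi_1$ and $\phi_2$. The only interference left is the last line of Eq.~\ref{products}, multiplied by $e^{-2i\Delta\phi}$ with $\Delta\phi=\phi_1-\phi_2$. For partially polarized gluons it is also multiplied by the degrees of polarization $P_1P_2$. Including the color average $1/64$ and the flux and phase space factor $\beta/(32\pi\hat s)$, we arrive at
\begin{align}\label{main}
\frac{d\hat\sigma}{d\cos\theta}=\frac{\pi\alpha_s^2\beta}{96\,\hat s}\bigg\{&\frac{7+9y^2}{(1-y^2)^2}\Big[N_0+16(1-y^2)\,d^g_V-P_1P_2\,\rho^2\cos2\Delta\phi\Big]\nonumber\\
&-\frac{112\,P_1P_2}{1-y^2}\left(d^g_V\cos2\Delta\phi+d^g_A\sin2\Delta\phi\right)\bigg\},
\end{align}
with $N_0=1-\beta^4+\beta^2\sin^2\theta\,(2-\beta^2\sin^2\theta)$. The SM terms agree with Eq.~(16) of Ref.~\cite{hm} after the same azimuthal average. The unpolarized cross section with dipole moments was calculated in Ref.~\cite{hnw}. Our measurement rests on the second line.

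For the angular integration, put $L=\ln\frac{1+\beta}{1-\beta}$. Over $|y|<\beta$, the integrals of $(1-y^2)^{-1}$ and $(1-y^2)^{-2}$ are $L$ and $\beta/\rho+L/2$. This gives
\begin{eqnarray}\label{total}
\hat\sigma=\frac{\pi\alpha_s^2}{3\hat s}\Big\{S_0+d^g_VS_V-P_1P_2\big[(S_c+d^g_VS_d)\cos2\Delta\phi+d^g_AS_d\sin2\Delta\phi\big]\Big\},
\end{eqnarray}
where
\begin{align}\label{S}
S_0&=\Big(1+\rho+\frac{\rho^2}{16}\Big)L-\beta\Big(\frac74+\frac{31\rho}{16}\Big), & S_V&=8L-9\beta,\nonumber\\
S_c&=\frac{\beta\rho}{2}-\frac{\rho^2L}{32}, & S_d&=\frac72L .
\end{align}
The function $S_0$ reproduces the standard leading-order cross section. The analyzing power for $d^g_A$ is $R=S_d/S_0$.

\subsection{Top pair production in association with two forward jets}\label{jets}

Consider an incoming parton that emits a jet of transverse momentum $k$ and passes a fraction $z$ of its momentum to a gluon. In the collinear limit this gluon is linearly polarized along the azimuth of the jet. For a parent quark or gluon, the splitting functions $K$ and degrees of polarization $P$ are
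\begin{align}\label{split}
K_q&=\frac43\,\frac{1+(1-z)^2}{z}, & P_q&=\frac{2(1-z)}{1+(1-z)^2},\nonumber\\
K_g&=6\,\frac{(1-z+z^2)^2}{z(1-z)}, & P_g&=\frac{(1-z)^2}{(1-z+z^2)^2}.
\end{align}
The product $P_1P_2$ is the ratio $4F_3/F_0$ in Eqs.~(16)--(20) of Ref.~\cite{hm}. Up to corrections suppressed by powers of $k_i/m_t$, the gluon fusion contribution to $pp\to t\bar tjj$ is
\begin{eqnarray}\label{fact}
d\sigma=\sum_{b_1,b_2}\;\prod_{i=1,2}\left[\frac{\alpha_s}{\pi}\frac{dk_i}{k_i}\frac{d\phi_i}{2\pi}\frac{dx_i}{x_i}\,dz_i\,K_{b_i}(z_i)F_{b_i}(x_i/z_i)\right]\hat\sigma .
\end{eqnarray}
Here $F_b(x)$ is $x$ times the density of parton $b$, and $\hat\sigma$ is Eq.~\ref{total} at $\hat s=x_1x_2s$ and $P_i=P_{b_i}(z_i)$. Jet 1 is the one ahead of the top pair along $+\hat{\bm z}$, and jet 2 the one behind it. This fixes the sign of $\Delta\phi$.

We select jets with $25<k_i<125$ GeV and pseudorapidity below 4.7 in absolute value. For a parent parton with momentum fraction $x$, the second condition is ensured by $k>x\sqrt s\,e^{-4.7}$, and we impose it in this slightly stricter form. Let $\mathcal A(x)$ be the fraction of the interval in $\ln k$ that it leaves. With the coupling $\bar\alpha_s$ of the emissions held fixed, each $k$ integral gives $\kappa\mathcal A$, where $\kappa=(\bar\alpha_s/\pi)\ln5$.

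Following the method of optimal observables \cite{opt}, we weight each event by an approximation to its analyzing power:
\begin{eqnarray}\label{obs}
O=\sum_{\rm events}W\sin2\Delta\phi,\qquad W=P_g(z_1)\,P_g(z_2)\,R(\hat s).
\end{eqnarray}
The weight needs only the momenta of the two jets and of the top pair as a whole. No quark--gluon discrimination is required.

Let $\mathcal L$ be the integrated luminosity, $B$ the branching fraction, and $\epsilon$ the selection efficiency, taken to be constant. Since $K_gP_g=6(1-z)/z$ and $K_qP_q=\frac49K_gP_g$, the mean of $O$ involves a single combination of parton densities,
\begin{eqnarray}\label{h}
h(x)=6\int_x^1\frac{dz}{z}\,\frac{(1-z)^3}{(1-z+z^2)^2}\,\mathcal A(x/z)F(x/z),\qquad F=F_g+\frac49\sum_{q,\bar q}F_q .
\end{eqnarray}
We insert Eq.~\ref{total} into Eq.~\ref{fact}, average $\sin^22\Delta\phi$ to $1/2$, and use $d\ln\hat s=2\beta\,d\beta/\rho$. The result is
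\begin{eqnarray}\label{mean}
\langle O\rangle=-d^g_A\,\mathcal LB\epsilon\,I,\qquad I=\frac{7\pi\alpha_s^2}{24m_t^2}\,\kappa^2\int_0^1d\beta\;\beta LR\,\Phi(\rho),
\end{eqnarray}
where
\begin{eqnarray}\label{Phi}
\Phi(\rho)=\int\frac{dx}{x}\,h(x)\,h\Big(\frac{x_0^2}{\rho x}\Big),\qquad x_0=\frac{2m_t}{\sqrt s}.
\end{eqnarray}

For Poisson distributed events, the variance of $O$ is $\mathcal LB\epsilon\int d\sigma\,W^2\sin^22\Delta\phi$. We evaluate it in the SM, where the $\cos2\Delta\phi$ term drops out of the integral. It then equals $\mathcal LB\epsilon I$ with $K_bP_bP_g$ replaced by $K_bP_g^2$ on each side. Now $P_g\leq P_q$ for all $z$. Indeed, with $\bar z=1-z$ this inequality reads $2(1-\bar z+\bar z^2)^2\geq\bar z(1+\bar z^2)$, and $1-\bar z+\bar z^2$ is at least as large as both $\bar z$ and $(1+\bar z^2)/2$. Thus, for any non-negative parton densities,
\begin{eqnarray}
{\rm Var}\,O\leq\mathcal LB\epsilon\,I .
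\end{eqnarray}

Backgrounds, including top pairs from $q\bar q$ annihilation, add to the variance. We write their contribution as $r_B\,\mathcal LB\epsilon I$. The expected $95\%$ CL limit is then at least as strong as
\begin{eqnarray}\label{limit}
|d^g_A|\leq1.96\,\sqrt{\frac{1+r_B}{\mathcal LB\epsilon\,I}} .
\end{eqnarray}

To estimate $I$, we take $\sqrt s=14$ TeV, $m_t=172.5$ GeV and $\alpha_s=0.108$. For the emissions we use $\bar\alpha_s=0.127$, the value at the geometric center of the jet window, so that $\kappa=0.0651$. For the parton densities we use
\begin{eqnarray}
F(x)=0.40\,x^{-0.69}(1-x)^{3.1}.
\end{eqnarray}
This matches the values $9.3$, $1.4$, $0.31$ and $0.075$ at $x=0.01$, $0.1$, $0.3$ and $0.5$, which follow from the NNLO benchmark densities at 100 GeV \cite{pdf}. Strange and bottom quarks are left out, which lowers $I$.

The integrals are done with the trapezoidal rule on the grid $x_n=2^nx_0$. Only $-2\leq n\leq4$ is kept, which again lowers $I$. At $z=2^{-l}$ with $l=1,\dots,6$, the kernel $(1-z)^3/(1-z+z^2)^2$ takes the values
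\begin{eqnarray}
w_l=0.222,\;0.639,\;0.845,\;0.930,\;0.967,\;0.984,
\end{eqnarray}
and $h_n=6\ln2\,\sum_lw_l\,(\mathcal AF)_{n+l}$. The results are listed in Table \ref{tabh}.

\begin{table}[ht]
\centering
\caption{The functions of Eq.~\ref{h}. The acceptance $\mathcal A$ is $0.57$ for $n=4$ and $1.00$ otherwise.}
\label{tabh}
\begin{tabular}{lccccccc}\hline\hline
$n$ & $-2$ & $-1$ & 0 & 1 & 2 & 3 & 4\\ \hline\hline
$x_n$ & 0.0062 & 0.0123 & 0.0246 & 0.0493 & 0.0986 & 0.197 & 0.394\\
$\mathcal AF$ & -- & 7.99 & 4.77 & 2.73 & 1.43 & 0.621 & 0.091\\
$h$ & 38.1 & 19.5 & 8.87 & 3.30 & 0.816 & 0.084 & 0\\ \hline
\end{tabular}
\end{table}

Next, $\Phi(2^{-N})=\ln2\,\sum_nh_nh_{N-n}$ equals $186$, $67.0$ and $19.8$ for $N=0$, 1 and 2. Interpolating $\ln\Phi$ linearly in $\ln\rho$ gives Table \ref{tabb}.

\begin{table}[ht]
\centering
\caption{The integrand of Eq.~\ref{mean}, which vanishes at $\beta=0$ and $\beta=1$.}
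\label{tabb}
\begin{tabular}{ccccccc}\hline\hline
$\beta$ & $M_{t\bar t}$ (GeV) & $L$ & $S_0$ & $R$ & $\Phi$ & $\beta LR\,\Phi$\\ \hline\hline
0.2 & 352 & 0.405 & 0.0961 & 14.8 & 176 & 210\\
0.4 & 376 & 0.847 & 0.245 & 12.1 & 144 & 591\\
0.6 & 431 & 1.386 & 0.515 & 9.42 & 96.5 & 756\\
0.8 & 575 & 2.197 & 1.048 & 7.34 & 37.6 & 485\\ \hline
\end{tabular}
\end{table}

The integral over $\beta$ is about 408. With $7\pi\alpha_s^2/(24m_t^2)=140$ pb, we find
\begin{eqnarray}
I\simeq240~{\rm pb}.
\end{eqnarray}

We concentrate on the lepton+jets channel with an electron or a muon, for which $B=0.29$. As a benchmark we assume $\epsilon=0.33$, the efficiency used for $t\bar tWW$ in Ref.~\cite{source}, and $r_B=0.25$. For 3 ab$^{-1}$, Eq.~\ref{limit} gives
\begin{eqnarray}\label{result}
|d^g_A|\leq2.6\times10^{-4}\qquad(95\%~{\rm CL}).
\end{eqnarray}

This is a leading-order, parton-level estimate. The collinear approximation was tested in the SM in Ref.~\cite{hm}, for jets between 20 and 60 GeV. The normalized azimuthal distributions agreed closely with those from exact matrix elements, while the implementation used there overestimated the rate by a factor of two. Our window extends to harder jets, where the corrections may be larger.

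The effect of imperfect reconstruction can be read from Eq.~\ref{obs}. The weight is positive, so an error in the top pair momentum does not change the sign of an event's contribution. We consider three effects.
\begin{itemize}
\item If $W$ is multiplied by an independent random factor of relative spread $r$, the limit grows by $\sqrt{1+r^2}$.
\item A Gaussian resolution $\delta$ on each jet azimuth multiplies the signal by $e^{-4\delta^2}$.
\item If an uncorrelated jet is tagged in a fraction $f$ of the events, with the same distribution of weights, the signal is multiplied by $1-f$.
\end{itemize}
As an illustration, we define a degraded scenario with $r=0.5$, $\delta=0.1$, $f=0.2$ and half the benchmark event rate. These values are assumptions, and together they weaken the limit by a factor of 2.06. Both scenarios are shown in Table \ref{limits}.

\begin{table}[ht]
\centering
\caption{Expected upper limits on $|d^g_A|$ at $95\%$ CL, with statistical errors only.}
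\label{limits}
\begin{tabular}{llll}\hline\hline
Analysis & 30 fb$^{-1}$ & 300 fb$^{-1}$ & 3000 fb$^{-1}$\\ \hline\hline
$t\bar tjj$, benchmark & 0.0026 & 0.00083 & 0.00026\\
$t\bar tjj$, degraded & 0.0054 & 0.0017 & 0.00054\\ \hline
$t\bar tWW$ \cite{source} & 0.025 & 0.014 & 0.008\\
$t\bar tZZ$ \cite{source} & 0.024 & 0.013 & 0.007\\ \hline
\end{tabular}
\end{table}

\subsection{Comparison of the results with other studies}

The combined $t\bar tWW$ and $t\bar tZZ$ limit of Ref.~\cite{source} is $0.005$ at 3 ab$^{-1}$, also without detector effects. Eq.~\ref{result} is 19 times stronger, and the benchmark passes $0.005$ with less than 30 fb$^{-1}$. It is also ten times stronger than the 100 TeV projection of Ref.~\cite{afm}. The signal is of order $\Lambda^{-2}$ and comes mostly from $M_{t\bar t}<600$ GeV, so the limit does not rely on $\Lambda^{-4}$ terms or on high energy tails.

In the convention of Ref.~\cite{psy}, our benchmark is $1/d_g\simeq460$ TeV, against 200 TeV for dilepton tomography. The ratio of 2.3 is equivalent to a factor of five in luminosity. The two numbers are not at the same level of realism. Ref.~\cite{psy} includes showering and detector effects, and its events are generated at 13 TeV, where $I$ would be about $20\%$ smaller. We do not claim that the jets alone would beat tomography with a perfect detector. Their advantage is that they do not need the top quark rest frames. In our degraded scenario the reach is 225 TeV.

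The lepton+jets and dilepton samples have no events in common, so their inverse variances add. The combination therefore improves on Eq.~\ref{psybound} for any efficiency of the jet analysis. It gives $|d^g_A|\leq2.4\times10^{-4}$ (500 TeV) for the benchmark and $|d^g_A|\leq4.1\times10^{-4}$ (300 TeV) for the degraded scenario.

The recent indirect bound \cite{kala} remains stronger by about an order of magnitude when the top quark operator is the only source of the neutron electric dipole moment. The direct measurement is unaffected by cancellations in that quantity and needs no hadronic matrix elements of CP-odd operators.

\section{Sensitive observables}\label{ang}

\subsection{Invariant mass dependence}

Near threshold, Eq.~\ref{S} gives $S_0\simeq S_c\simeq7\beta/16$ and $S_d\simeq7\beta$. To first order in $d^g_A$,
\begin{eqnarray}
\hat\sigma\propto1-P_1P_2\cos(2\Delta\phi-16\,d^g_A),
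\end{eqnarray}
so the dipole moment rotates the SM pattern by the angle $8d^g_A$. In the same limit $\psi_{\lambda\lambda}=\lambda(1+8i\lambda d^g_A)$ and $\psi_{\lambda,-\lambda}=0$. The top pair remains a spin singlet, and $d^g_A$ changes only a phase that depends on the gluon helicity. At threshold, the jets thus measure an effect that is absent from the $t\bar t$ spin density matrix of unpolarized gluon fusion.

The analyzing power does not disappear at high mass. From $L\leq2\beta/\sqrt\rho$ and $2\sqrt\rho\leq1+\rho$,
\begin{eqnarray}
\Big(\rho+\frac{\rho^2}{16}\Big)L\leq\frac{17}{16}\,\beta(1+\rho)<\beta\Big(\frac74+\frac{31\rho}{16}\Big).
\end{eqnarray}
Hence $S_0<L$, and $R>7/2$ at every invariant mass.

\subsection{Angular observables}

At fixed invariant mass and gluon polarizations, Eq.~\ref{total} gives the complex moment
\begin{eqnarray}\label{moment}
\big\langle e^{2i\Delta\phi}\big\rangle=-\frac{P_1P_2}{2}\;\frac{S_c+(d^g_V+id^g_A)\,S_d}{S_0+d^g_VS_V}.
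\end{eqnarray}
At first order, its real part depends only on $d^g_V$ and its imaginary part only on $d^g_A$. One distribution therefore separates the CP-even and CP-odd couplings and is sensitive to the sign of each. The real part also contains the SM term $S_c$. A competitive limit on $d^g_V$ would require this term beyond our approximation, and we do not quote one.

The imaginary part is a null test. Reflecting one transverse axis leaves the unpolarized $pp$ state, the rapidities and $W$ unchanged, and reverses $\Delta\phi$. The strong and electromagnetic interactions respect this reflection. For a selection inclusive in the top quark decays, they give $\langle O\rangle=0$ to all orders, including showering and pile-up. Errors in the parton densities, the luminosity or the collinear approximation can rescale the limit, but cannot create a signal.

With weak interactions and mirror-symmetric cuts on the decay products, a nonzero mean still needs CP violation or an absorptive phase, because $O$ is odd under the reversal of all three-momenta. We have not calculated these loop and finite-width effects. At the limit of Eq.~\ref{result}, $|\langle\sin2\Delta\phi\rangle|$ is about $10^{-3}$ for strongly polarized gluons. Our projection assumes that such effects, and detector asymmetries, are known to better than this level.

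\section{Summary and conclusions}\label{summary}

We have studied the chromo-dipole moments of the top quark through the azimuthal correlation of two forward jets in top pair production. The main analytic result is Eq.~\ref{main}. It shows that the combination $d^g_V+id^g_A$ enters the second azimuthal harmonic linearly, even after the top quark spins are summed over. The chromoelectric moment can then be extracted from a weighted sum of $\sin2\Delta\phi$, with the statistical limit of Eq.~\ref{limit}.

For lepton+jets events and 3 ab$^{-1}$, we estimate $|d^g_A|\leq2.6\times10^{-4}$ at $95\%$ CL. The corresponding projections are $5\times10^{-3}$ from $t\bar tWW$ and $t\bar tZZ$ production and $6.1\times10^{-4}$ from dilepton tomography at detector level. The improvement concerns $d^g_A$ only; no new limits on the chromomagnetic or weak dipole moments are claimed.

The numerical reach rests on leading-order collinear factorization and on assumed efficiencies and backgrounds. A study with exact $t\bar tjj$ matrix elements and detector simulation is needed to confirm it, and the rejection of forward pile-up jets will be its main experimental issue. Harder jets and the remaining top quark decay modes, which we have not used, would add information.

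\begin{thebibliography}{99}

\bibitem{eft}
W.~Buchm\"uller and D.~Wyler, Nucl.\ Phys.\ B {\bf 268}, 621 (1986);
B.~Grzadkowski, M.~Iskrzynski, M.~Misiak and J.~Rosiek, JHEP {\bf 1010}, 085 (2010) [arXiv:1008.4884].

\bibitem{source}
S.~M.~Etesami, S.~Khatibi and M.~Mohammadi Najafabadi, ``Study of top quark dipole interactions in $t\bar t$ production associated with two heavy gauge bosons at the LHC,'' arXiv:1712.07184.

\bibitem{aas}
D.~Atwood, A.~Aeppli and A.~Soni, Phys.\ Rev.\ Lett.\ {\bf 69}, 2754 (1992).

\bibitem{baumgart}
M.~Baumgart and B.~Tweedie, JHEP {\bf 1303}, 117 (2013) [arXiv:1212.4888].

\bibitem{bhs}
W.~Bernreuther, D.~Heisler and Z.~G.~Si, JHEP {\bf 1512}, 026 (2015) [arXiv:1508.05271];
W.~Bernreuther, L.~Chen and Z.~G.~Si, arXiv:2403.04371.

\bibitem{hayreter}
A.~Hayreter and G.~Valencia, arXiv:1511.01464.

\bibitem{recent}
P.~Lamba, F.~Maltoni, O.~Miniati and E.~Vryonidou, arXiv:2607.25029;
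K.~Ma and T.~Li, arXiv:2610.15493;
H.~Bahl, M.~Menen, A.~Petitjean and T.~Plehn, arXiv:2611.05463.

\bibitem{psy}
M.~Perelstein, M.~Shaik and T.~Youn, ``Probing CP-violating top-quark dipole moments with tomographic observables,'' arXiv:2608.12463.

\bibitem{choi}
S.~Y.~Choi and K.~Hagiwara, Phys.\ Lett.\ B {\bf 359}, 369 (1995).

\bibitem{ckl}
S.~Y.~Choi, C.~S.~Kim and J.~Lee, ``T-odd gluon-top-quark effective couplings at the CERN Large Hadron Collider,'' hep-ph/9706379.

\bibitem{higgs}
T.~Plehn, D.~Rainwater and D.~Zeppenfeld, Phys.\ Rev.\ Lett.\ {\bf 88}, 051801 (2002);
V.~Hankele, G.~Kl\"amke, D.~Zeppenfeld and T.~Figy, Phys.\ Rev.\ D {\bf 74}, 095001 (2006);
K.~Hagiwara, Q.~Li and K.~Mawatari, JHEP {\bf 0907}, 101 (2009).

\bibitem{hm}
K.~Hagiwara and S.~Mukhopadhyay, ``Azimuthal correlation among jets produced in association with a bottom or top quark pair at the LHC,'' arXiv:1302.0960.

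\bibitem{hn}
K.~Hagiwara and J.~Nakamura, ``Study on the azimuthal angle correlation between two jets in the top quark pair production,'' arXiv:1501.00794.

\bibitem{afm}
J.~A.~Aguilar-Saavedra, B.~Fuks and M.~L.~Mangano, Phys.\ Rev.\ D {\bf 91}, 094021 (2015) [arXiv:1412.6654].

\bibitem{cms}
CMS Collaboration, Phys.\ Rev.\ D {\bf 100}, 072002 (2019) [arXiv:1907.03729].

\bibitem{kpw}
J.~F.~Kamenik, M.~Papucci and A.~Weiler, Phys.\ Rev.\ D {\bf 85}, 071501 (2012); Erratum: Phys.\ Rev.\ D {\bf 88}, 039903 (2013) [arXiv:1107.3143].

\bibitem{kala}
S.~Kala, S.~Nandi and S.~Saha, arXiv:2609.36019.

\bibitem{hnw}
P.~Haberl, O.~Nachtmann and A.~Wilch, Phys.\ Rev.\ D {\bf 53}, 4875 (1996) [hep-ph/9505409].

\bibitem{opt}
D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992);
M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C {\bf 62}, 397 (1994).

\bibitem{pdf}
M.~Dittmar {\it et al.}, hep-ph/0511119 (NNLO evolution benchmark, variable flavor number);
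G.~P.~Salam and J.~Rojo, Comput.\ Phys.\ Commun.\ {\bf 180}, 120 (2009) [arXiv:0804.3755].

\end{thebibliography}
\end{document}
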